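\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\mk}{{\bullet}}
\newcommand{\nd}{{\circ}}
\newcommand{\ed}{{-}}
\newcommand{\er}{{\Rightarrow}}
\newcommand{\el}{{\Leftarrow}}

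\begin{document}

\title{A short proof of the Xu--Deng theorem on odd dimensional homogeneous reversible Finsler spaces with positive flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of M.~Xu and S.~Deng on odd dimensional coset spaces with invariant reversible Finsler metrics of positive flag curvature. We show that a non-regular isotropy algebra is determined by two marked nodes of a Dynkin diagram. Deleting a node between the marks reduces simple groups to non-simple ones, and this replaces the examination of the simple Lie algebras one type at a time.
\end{abstract}

\section{Introduction}

Homogeneous spaces are the classical source of compact manifolds with positive sectional curvature. They were classified by M.~Berger, N.~Wallach, S.~Aloff and L.~B\'erard-Bergery \cite{Be,Wa,AW,BB}, with corrections in \cite{Wi} and \cite{XW}. B.~Wilking and W.~Ziller \cite{WZ} later reproved the classification by an induction on fixed point sets.

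The corresponding question in Finsler geometry is the following.

\begin{problem}
On which coset spaces $G/H$ is there an invariant Finsler metric with positive flag curvature?
\end{problem}

The answer is known for normal homogeneous metrics \cite{XD1} and in even dimensions \cite{XDHH}. In odd dimensions, M.~Xu and S.~Deng \cite{XD2} studied reversible metrics, those with $F(y)=F(-y)$. Choose a Cartan subalgebra $\ft$ of the compact Lie algebra $\fg$ which is {\it fundamental}, meaning that $\ft_\fh=\ft\cap\fh$ is a Cartan subalgebra of $\fh$. Write $\bar\gamma$ for the restriction to $\ft_\fh$ of a root $\gamma$ of $\fg$. There are three cases.
\begin{description}
\item{\bf Case I.} All root planes of $\fh$ are root planes of $\fg$.
\item{\bf Case II.} Some root of $\fh$ equals $\bar\alpha=\bar\beta$, where $\alpha,\beta$ are roots of different simple ideals of $\fg$.
\item{\bf Case III.} Some root of $\fh$ equals $\bar\alpha=\bar\beta$, where $\alpha,\beta$ are linearly independent roots of one simple ideal of $\fg$.
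\end{description}

As in \cite{XD2}, the classification is local. Two coset spaces are {\it equivalent} if their pairs $(\fg,\fh)$ become isomorphic once the ideals of $\fg$ lying in $\fh$ are cancelled. Positive curvature is understood to include $\dim G/H>1$. Our purpose is to give a new proof of the main theorem of \cite{XD2}.

\begin{theorem}[Xu--Deng]\label{main}
Suppose that an odd dimensional coset space $G/H$ has an invariant reversible Finsler metric of positive flag curvature. Then the following hold up to equivalence.
\begin{description}
\item{\rm (1)} In Case I, $G$ is compact and simple, or $G/H$ is $\UU(n)/\UU(n-1)$ or $\Symp(n)\UU(1)/\Symp(n-1)\UU(1)$ with $n>1$, or $G/H$ is an Aloff--Wallach space presented as $\UU(3)/T^2$.
\item{\rm (2)} In Case II, $G/H$ is $\SO(4)/\SO(3)$, $\Symp(n)\Symp(1)/\Symp(n-1)\Symp(1)$ with $n>1$, or the Wilking space $(\SU(3)\times\SO(3))/\UU(2)$.
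\item{\rm (3)} In Case III, $G/H$ is $\SO(2n)/\SO(2n-1)$ with $n>2$, $S^7=\Spin(7)/\mathrm{G}_2$, $S^{15}=\Spin(9)/\Spin(7)$, or one of the Berger spaces $\SU(5)/\Symp(2)\UU(1)$ and $\Symp(2)/\SU(2)$.
\end{description}
\end{theorem}

The only earlier proof that we know is the original one. Xu and Ziller \cite{XZ}, who reduce the simple groups of Case I to five undecided spaces, use this theorem as an input; see also \cite{DX,XX}. As they point out, the Riemannian obstructions of \cite{WZ} do not transfer readily to Finsler metrics. The proof in \cite{XD2} treats Case III in about thirty subcases covering all nine types of simple Lie algebras. In Cases I and II it uses Wallach's classification of the pairs satisfying his Condition (A).

Our proof has three steps. First, positive curvature excludes certain pairs of strongly orthogonal roots, which we call forbidden. Second, reducible root systems without forbidden pairs are found directly. Third, in Cases II and III the roots $\alpha,\beta$ turn out to be simple roots of one base. Deleting a node between them produces a reducible system, to which the second step applies. Only four forbidden pairs have to be written down, all in rank at most three. We do not use Wallach's classification, totally geodesic submanifolds, or coordinates for $F_4,E_6,E_7,E_8$. Apart from standard Lie theory, we quote L.~Huang's curvature formula and the existence of positively curved Riemannian metrics on the spaces in (2) and (3).

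Several ingredients come from earlier work. Strongly orthogonal roots are already the obstruction in \cite{Wa}. The use of reversibility in Lemma \ref{blocks}, Lemma \ref{single}, three of the four explicit pairs, and the normalization by a torus in Lemma \ref{unique} come from \cite{XD2}. Lemma \ref{key} merges the second key lemma of \cite{XD2} with the curvature computations made there for special spaces. The rank equality is due to Deng and Hu, see \cite[Theorem 5.2]{XDHH}. We prove it by Wilking's smallest eigenvalue argument \cite[Lemma 1.1]{WZ}, whose Finsler version is credited to Huang in \cite{DX}. Passing to a subdiagram is an algebraic counterpart of passing to a fixed point set in \cite{WZ,XD2}. All of these are proved below in the form needed. What is new is the reduction to marked diagrams and their classification by the moves in Section 4.

Section 2 fixes notation, and Section 3 contains all the curvature computations. Section 4 is about root systems only. Cases III and II are settled in Section 5, and Case I in Section 6.

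\section{Preliminaries}

\subsection{Homogeneous Finsler geometry}

Throughout, $G$ is connected with compact Lie algebra, $H$ is closed, and $(G/H,F)$ satisfies the hypotheses of Theorem \ref{main}. Dividing by the kernel of the action does not affect the three cases, so we assume that $\fh$ contains no nonzero ideal of $\fg$.

Fix a bi-invariant inner product $\langle\cdot,\cdot\rangle$ on $\fg$ and put $\fm=\fh^\perp$. We regard $F$ as an $\Ad(H)$-invariant Minkowski norm on $\fm$. Its fundamental tensor at $u\neq0$ is
$$\langle v,w\rangle_u=\frac12\frac{\partial^2}{\partial s\partial t}F^2(u+sv+tw)\Big|_{s=t=0}=\langle A_uv,w\rangle,$$
where $A_u$ is symmetric and positive definite. Orthogonality always refers to $\langle\cdot,\cdot\rangle$.

The gradient of $\frac12F^2$ is the $\Ad(H)$-equivariant map $u\mapsto A_uu$, whose derivative at $u$ is $A_u$. Therefore
\begin{equation}\label{equiv}
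A_u[x,u]=[x,A_uu]\qquad\mbox{for }x\in\fh.
\end{equation}
Reversibility gives $A_{-u}=A_u$. Hence $A_u$ commutes with $\Ad(h)$ whenever $h\in H$ and $\Ad(h)u=\pm u$.

Let $R_u$ be the Riemann curvature. Positive flag curvature means that $\langle R_uv,v\rangle_u>0$ for all linearly independent $u,v\in\fm$.

\subsection{Root systems}

Roots and weights are identified with vectors by the inner product. The root plane of $\gamma$ is denoted by $\fg_{\pm\gamma}$; it satisfies $[\fg_{\pm\gamma},\fg_{\pm\gamma}]=\R\gamma$. A root is {\it long} if it has maximal length in its irreducible component. Orthogonal roots are {\it strongly orthogonal} if their sum and difference are not roots, and then their root planes commute. This is automatic if one of them is long or if they lie in different components. We identify $C_2=B_2$ and $D_3=A_3$, and arrows in diagrams point to short roots.

Besides the list of Dynkin diagrams and the root systems of rank two, we use the following facts about a root system $\Delta$ \cite[Chapter VI]{Bo}.
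\begin{description}
\item{\rm (R1)} Two distinct roots with positive inner product differ by a root.
\item{\rm (R2)} If $P$ is a subspace, each base of $\Delta\cap P$ extends to a base of $\Delta$.
\item{\rm (R3)} If $\Delta$ is irreducible and not of type $A$, the highest root is orthogonal to all simple roots but one. As long roots are conjugate, the roots orthogonal to any long root then span a hyperplane of $\mathrm{span}\,\Delta$.
\end{description}

\section{The general theme for the proof}

\subsection{A curvature formula}

We quote Huang's formula \cite{Hu} (see also \cite[Section 4]{XDHH}) at a zero of his spray vector field.

\begin{theorem}[Huang]\label{huang}
Let $0\neq u\in\fm$ satisfy $\langle[w,u]_\fm,u\rangle_u=0$ for all $w\in\fm$. Define operators $D,N$ on $\fm$ by $Dv=[u,v]_\fm$ and
$$2\langle Nv,w\rangle_u=\langle[w,v]_\fm,u\rangle_u-\langle Dw,v\rangle_u-\langle Dv,w\rangle_u.$$
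Then
$$\langle R_uv,v\rangle_u=\langle[[v,u]_\fh,v],u\rangle_u+\langle(-N^2+ND-DN)v,v\rangle_u.$$
\end{theorem}

\begin{corollary}\label{flat}
Let $0\ne u\in\fm$, $A=A_u$ and $p=Au$, and assume $[u,p]=0$. Then for $v\in\fm$,
\begin{equation}\label{curv}
\langle R_uv,v\rangle_u=\langle Sv,Sv\rangle_u-\langle Dv,Dv\rangle_u+\langle[u,v],[p,v]\rangle,
\end{equation}
where $2Sv=Dv+A^{-1}([u,Av]+[v,p])_\fm$. In particular,
\begin{equation}\label{zero}
[u,v]=[u,Av]=[p,v]=0\quad\mbox{implies}\quad v\in\R u.
\end{equation}
\end{corollary}

\begin{proof}
Theorem \ref{huang} applies because $\langle[w,u]_\fm,u\rangle_u=\langle w,[u,p]\rangle$. The definition of $S$ says that
$$2\langle Sv,w\rangle_u=\langle[w,v],p\rangle-\langle Dw,v\rangle_u+\langle Dv,w\rangle_u.$$
So $S=N+D$, and $S$ is skew for $\langle\cdot,\cdot\rangle_u$. Since $-N^2+ND-DN=-S^2+2SD-D^2$, the last term of Huang's formula is
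$$\langle Sv,Sv\rangle_u-2\langle Sv,Dv\rangle_u-\langle D^2v,v\rangle_u
=\langle Sv,Sv\rangle_u-\langle Dv,Dv\rangle_u-\langle[Dv,v],p\rangle.$$
The other term is $-\langle[[u,v]_\fh,v],p\rangle$. Adding them gives (\ref{curv}). Under the hypothesis of (\ref{zero}), every term of (\ref{curv}) vanishes.
\end{proof}

\subsection{Weight spaces and the rank equality}

For $\mu\in\ft_\fh$, let $\fm_{\pm\mu}$ be the real weight space of $\ft_\fh$ in $\fm$ with weights $\pm\mu$. Thus $\fm_0$ is the centralizer of $\ft_\fh$ in $\fm$. For $\lambda,\mu\in\ft_\fh$ put
$$\fm(\mu;\lambda)=\sum_{k\in\Z}\fm_{\pm(\mu+2k\lambda)}.$$

\begin{lemma}\label{blocks}
If $0\neq u\in\fm_{\pm\lambda}$, then $A_u$ preserves every $\fm(\mu;\lambda)$. In particular, if $u\in\fm_0$, then $A_u$ preserves every weight space.
\end{lemma}

\begin{proof}
The maps $\Ad(\exp x)$ with $x\in\ft_\fh$ and $\langle\lambda,x\rangle\in\pi\Z$ send $u$ to $\pm u$, so they commute with $A_u$. Two weights define the same character of this group exactly when their difference is in $2\Z\lambda$.
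\end{proof}

\begin{lemma}\label{rank}
There is a nonzero $u\in\fm_0$ with $A_uu\in\R u$. Moreover, $\fm_0$ is a subalgebra of rank one, so $\mathrm{rk}\,\fg=\mathrm{rk}\,\fh+1$.
\end{lemma}

\begin{proof}
The centralizer of $\ft_\fh$ in $\fg$ is the orthogonal sum $\ft_\fh+\fm_0$, with $\ft_\fh$ central. So $\fm_0$ is a subalgebra, and it is nonzero because $\dim\fm$ is odd. Let $u$ minimize $F$ on the unit sphere of $\fm_0$, and scale $F$ so that $F(u)=1$. The function $F^2-|\cdot|^2$ on $\fm_0$ has a minimum at $u$, and $A=A_u$ preserves $\fm_0$. Hence $Au=u$, and $A\geq I$ on $\fm_0$.

Suppose $y\in\fm_0$ commutes with $u$. Put $v=A^{-1}y$ and $w=[u,v]\in\fm_0$. Then $2Sv=w-A^{-1}w$, and (\ref{curv}) gives
$$4\langle R_uv,v\rangle_u=\langle(A^{-1}+2I-3A)w,w\rangle\leq0.$$
So $v\in\R u$, and $y\in\R u$. Thus $\R u$ is maximal abelian in $\fm_0$.
\end{proof}

We can now write $\ft=\ft_\fh+\R z$ with $0\ne z\in\fm_0$. Let $\Delta\subset\ft$ be the root system of $\fg$. The map $\gamma\mapsto\bar\gamma$ is the orthogonal projection along $z$. For $\mu\neq0$,
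\begin{equation}\label{split}
\sum_{\bar\gamma=\mu}\fg_{\pm\gamma}=\fh_{\pm\mu}+\fm_{\pm\mu},
\end{equation}
where $\fh_{\pm\mu}$ is a root plane of $\fh$ or zero. Also $\fm_0=\R z+\fg_{\pm\zeta}$ if there is a root $\zeta\in\R z$, and $\fm_0=\R z$ otherwise. Note that $\fg_{\pm\gamma}\subset\fh$ implies $\gamma\in\fh$, that is, $\gamma\perp z$.

\subsection{The key lemmas}

Call a root $\gamma$ {\it single} if it is the only root in $\gamma+\R z$. This implies $\bar\gamma\ne0$.

\begin{lemma}\label{single}
The root plane of a single root $\gamma$ lies in $\fh$ if $\gamma\perp z$, and in $\fm$ otherwise.
\end{lemma}

\begin{proof}
By (\ref{split}) the plane equals $\fh_{\pm\bar\gamma}$ or $\fm_{\pm\bar\gamma}$, and the first requires $\gamma\perp z$. Suppose that $\gamma\perp z$ and $\fg_{\pm\gamma}=\fm_{\pm\bar\gamma}$. This plane commutes with $z$, and with all of $\fm_0$ since $\gamma$ is single. It is preserved by $A_u$, where $u$ is given by Lemma \ref{rank}. This contradicts (\ref{zero}).
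\end{proof}

Write $\fg=\fg_0\oplus\fg_1\oplus\cdots\oplus\fg_r$, where $\fg_0$ is the center and the other ideals are simple, and correspondingly $z=z_0+z_1+\cdots+z_r$. If $z_i=0$ for some $i\geq1$, all roots of $\fg_i$ are single and orthogonal to $z$, so $\fg_i\subset\fh$. Also $\fg_0\cap z^\perp\subset\fh$. Since $\fh$ contains no nonzero ideal,
\begin{equation}\label{effective}
\fg_0=\R z_0,\qquad z_i\neq0\quad\mbox{for }1\leq i\leq r.
\end{equation}

\begin{lemma}\label{key}
Let $\gamma$ be a root with $\lambda=\bar\gamma\neq0$ and $\fg_{\pm\gamma}\subset\fm$, and let $\mu\in\ft_\fh$. Let $W$ be the orthogonal complement of $\fg_{\pm\gamma}$ in $V=\fm(\lambda;\lambda)+\fm(\mu;\lambda)$. If $[\fg_{\pm\gamma},W]=0$, then $W=0$.
\end{lemma}

\begin{proof}
Take $0\ne u\in\fg_{\pm\gamma}$ and put $A=A_u$, $p=Au$, $u'=[\lambda,u]$. Then $u,u'$ is an orthogonal basis of $\fg_{\pm\gamma}$, and $A$ preserves $V$ by Lemma \ref{blocks}. By (\ref{equiv}), $Au'=[\lambda,p]$. Therefore
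$$\langle p,u'\rangle=\langle u,[\lambda,p]\rangle=-\langle u',p\rangle,\qquad
\langle Ap,u'\rangle=\langle p,[\lambda,p]\rangle=0.$$
So $p$ and $Ap$ lie in $\R u+W$ and commute with $u$. Taking $v=p$ in (\ref{zero}) gives $p\in\R u$, and hence $Au'\in\R u'$. Thus $A$ preserves $\fg_{\pm\gamma}$, and being symmetric it preserves $W$. Now (\ref{zero}) applies to every $v\in W$.
\end{proof}

Let $\gamma,\delta$ be roots and put $L=2\Z\gamma+\R z$. We call $(\gamma,\delta)$ a {\it forbidden pair} for $(\Delta,z)$ if
\begin{description}
\item{\rm (F1)} neither $\gamma$ nor $\delta$ is orthogonal to $z$;
\item{\rm (F2)} the only roots in $\gamma+L$ are $\pm\gamma$;
\item{\rm (F3)} $0\notin\delta+L$, and every root in $\delta+L$ is strongly orthogonal to $\gamma$.
\end{description}

\begin{corollary}\label{nopair}
There is no forbidden pair for $(\Delta,z)$.
\end{corollary}

\begin{proof}
For such a pair, $\delta$ is orthogonal to $\gamma$ but not to $z$, so $\bar\gamma\neq0$. By (F2), $\gamma$ is single. By (F1), (F2) and Lemma \ref{single}, $\fm(\bar\gamma;\bar\gamma)=\fg_{\pm\gamma}$. By (F3), $\fm(\bar\delta;\bar\gamma)$ is orthogonal to this plane and commutes with it, so it vanishes by Lemma \ref{key}. Then (\ref{split}) gives $\fg_{\pm\delta}\subset\fh$, contrary to (F1).
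\end{proof}

\section{Root systems without forbidden pairs}

In this section $\Delta$ is any reduced root system in a Euclidean space, not necessarily spanning it, and $z$ is a nonzero vector for which there is no forbidden pair. If a subspace $P$ contains $z$, then $(\Delta\cap P,z)$ has no forbidden pair either, since (F1)--(F3) involve only the span of $\gamma,\delta,z$.

\subsection{The reducible case}

Let $\Delta_1,\ldots,\Delta_r$, $r\geq1$, be the irreducible components. Write $z=z_0+z_1+\cdots+z_r$ with $z_0\perp\Delta$ and $z_i\in\mathrm{span}\,\Delta_i$.

\begin{proposition}\label{reducible}
Assume that $z_1,\ldots,z_r$ are nonzero and $z\neq z_1$.
\begin{description}
\item{\rm (1)} If $r\geq2$, then $r=2$, $z_0=0$, both $z_1$ and $z_2$ are multiples of roots, and one component is $A_1$.
\item{\rm (2)} Up to the Weyl group and a scalar factor in $z_i$, each $(\Delta_i,z_i)$ is one of the following: $A_2$ with any $z_i$; $A_n$ with $z_i=(n,-1,\ldots,-1)$; or $C_n$, $n\geq2$, with $z_i$ a long root.
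\end{description}
\end{proposition}

\begin{proof}
Put $z'=z-z_1\neq0$. Every root lies in $\Delta_1$ or is orthogonal to it. This gives the following observation.
\begin{description}
\item{$(*)$} Let $x\in\mathrm{span}\,\Delta_1$ and $t\neq0$. Then $x+tz\neq0$. If $x+tz$ is a root, then $x=-tz_1$ and $tz'$ is a root.
\end{description}

(1) Take any $\gamma\in\Delta_1$ and $\delta\in\Delta_2$ not orthogonal to $z$. Then (F2) or (F3) fails. If (F2) fails, $(*)$ shows that $\gamma\in\R z_1$ and that $z'$ is a multiple of a root. If (F3) fails, $\delta+L$ meets $\Delta_1\cup\{0\}$, so $z'\in\R\delta$. In both cases $z'$ is a multiple of a root. Hence $z'=z_2$, $r=2$ and $z_0=0$. By symmetry $z_1$ is also a multiple of a root.

We have also shown that $\gamma\in\R z_1$ or $\delta\in\R z_2$ for every such choice. An irreducible system of rank at least two has a root neither parallel nor orthogonal to a given nonzero vector of its span. So one component has rank one.

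(2) We may take $i=1$. We claim:
\begin{description}
\item{$(**)$} If $\gamma,\delta\in\Delta_1$ are orthogonal and $\gamma$ is long, then one of them is orthogonal to $z_1$.
\end{description}
Otherwise (F1) holds and neither root is parallel to $z_1$. By $(*)$, (F2) holds and $0\notin\delta+L$. Suppose $\delta+2k\gamma+tz$ is a root. Then $\delta+2k\gamma$ is a multiple of a root. This is clear if $t=0$; if $t\neq0$, then $(*)$ gives $r\ge2$ and $\delta+2k\gamma=-tz_1$, and (1) applies. For $k\neq0$, the angle between $\delta+2k\gamma$ and $\R\gamma$ is positive and at most $\arctan\frac12<\frac\pi6$, which is impossible for two roots. So $k=0$, and then $t=0$ because $\delta\notin\R z_1$. Thus (F3) holds as well. This contradiction proves $(**)$.

Suppose $\Delta_1$ is not of type $A$. By (R3) and $(**)$, each long root is parallel or orthogonal to $z_1$. The long roots span, so one of them, $\gamma$, is parallel to $z_1$ and orthogonal to all long roots other than $\pm\gamma$. This forces type $C_n$, since in the other types every long root lies in an $A_2$ of long roots.

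For $A_1$ and $A_2$ there is nothing to prove. For $A_n$, $n\geq3$, order the coordinates of $z_1$ as $x_0\geq\cdots\geq x_n$, so that $x_0>x_n$. Applying $(**)$ to $e_0-e_n$ and $e_1-e_{n-1}$ gives $x_1=x_{n-1}$. Applying it to $e_0-e_1$ and $e_{n-1}-e_n$ gives $x_0=x_1$ or $x_{n-1}=x_n$. So all coordinates but one are equal.
\end{proof}

\subsection{Marked Dynkin diagrams}

Now assume that $z=\alpha-\beta$ for two simple roots $\alpha,\beta$. We call their nodes the {\it marks} and draw them black. Their order is irrelevant.

\begin{proposition}\label{diagrams}
Assume that every component of the diagram contains a mark, and that the marks are not joined by a simple edge. Then, for a suitable base containing $\alpha$ and $\beta$, the marked diagram appears in Table \ref{list}.
\end{proposition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
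\hline
Type & Marked diagram & Model space & Isotropy\\
\hline
$A_1+A_1$ & $\mk\quad\mk$ & $\SO(4)/\SO(3)$ & $3$\\
$A_1+A_2$ & $\mk\quad\mk\ed\nd$ & $(\SU(3)\times\SO(3))/\UU(2)$ & $3,\,4$\\
$A_1+C_n$, $n\ge2$ & $\mk\quad\mk\er\nd\ed\cdots\ed\nd$ & $\Symp(n)\Symp(1)/\Symp(n-1)\Symp(1)$ & $3,\,4n-4$\\
\hline
$B_2$ & $\mk\er\mk$ & $\Symp(2)/\SU(2)$ & $7$\\
$D_n$, $n\geq3$ & both ends of the fork & $\SO(2n)/\SO(2n-1)$ & $2n-1$\\
$B_3$ & $\mk\ed\nd\er\mk$ & $\Spin(7)/\mathrm{G}_2$ & $7$\\
$B_4$ & $\mk\ed\nd\ed\mk\er\nd$ & $\Spin(9)/\Spin(7)$ & $7,\,8$\\
$A_4$ & $\mk\ed\nd\ed\mk\ed\nd$ & $\SU(5)/\Symp(2)\UU(1)$ & $5,\,8$\\
\hline
\end{tabular}
\caption{The marked diagrams. The model spaces, and the dimensions of their irreducible isotropy summands, are used in Section 5.}\label{list}
\end{table}

\begin{proof}
If the diagram is disconnected, Proposition \ref{reducible} gives the first three rows, because $(n,-1,\ldots,-1)$ is not a multiple of a root for $n\geq3$. So assume it is connected. We use two moves.

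{\it Cutting.} Suppose that deleting a node puts the marks in different components. By the disconnected case, one of these two components is $A_1$, and the other is $A_1$, $A_2$, or $C_n$ with its long node marked.

{\it Sliding.} Suppose the mark $\beta$ is joined to an unmarked node $\tau$ by a simple edge, and both are orthogonal to the other mark $\alpha$. The product of reflections $s_\beta s_\tau$ fixes $\alpha$ and sends $\beta$ to $\tau$. So a change of base moves the mark along this edge.

Next, none of the following can be a subdiagram, since $(\gamma,\delta)$ would be forbidden.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|c|c|c}
 & & & z & \gamma & \delta\\ \hline
\mathrm{(a)} & G_2 & \mk{\Rrightarrow}\mk & \alpha-\beta & \alpha+3\beta & \alpha+\beta\\
\mathrm{(b)} & B_3 & \nd\ed\mk\er\mk & (0,1,-2) & (1,1,0) & (1,-1,0)\\
\mathrm{(c)} & C_3 & \nd\ed\mk\el\mk & (0,1,-3) & (0,2,0) & (1,0,1)\\
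\mathrm{(d)} & C_3 & \mk\ed\nd\el\mk & (1,-1,-2) & (2,0,0) & (0,2,0)
\end{array}
$$
Here $\alpha$ is long in (a). In (b)--(d) the simple roots are $e_1-e_2$, $e_2-e_3$, and $e_3$ or $2e_3$. In every row $\gamma$ is long, $\gamma\perp\delta$, and (F1) holds. It remains to see that $\gamma+L$ and $\delta+L$ meet $\Delta\cup\{0\}$ only in $\pm\gamma$ and in $\delta$, respectively. In (a) their elements have heights $4$ and $2$ modulo $8$, while the positive roots have heights $1,1,2,3,4,5$, so this is clear. In (b)--(d), consider $\gamma+2k\gamma+tz$ and $\delta+2k\gamma+tz$. These lie in the root lattice only for $t\in\Z$. If $t\neq0$, the coordinates in which $\gamma$ vanishes already make them longer than any root. If $t=0$, they are nonzero and the only roots among them are $\pm\gamma$ and $\delta$.

Suppose the marks are adjacent. By (a), their edge is double. A further node attached to either mark would give (b) or (c). So the diagram is $B_2$.

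Suppose they are not adjacent. If the path between them has at least three edges, one of its two end edges is simple, and sliding shortens the path. So we may assume that the marks have a common neighbor $\sigma$. Cut at $\sigma$. After exchanging the marks if necessary, $\alpha$ is an end node, and there are three possibilities for the component of $\beta$.

{\bf Subcase 1.} It is $A_1$. Then the marks are end nodes with a common neighbor, so the type is $D_n$ with $n\geq3$, $B_3$ or $C_3$. The last is (d).

{\bf Subcase 2.} It is $C_n$ with $\beta$ long. Then the diagram is a chain in which three long nodes $\alpha,\sigma,\beta$ are followed by a double edge. This is $B_4$.

{\bf Subcase 3.} It is $A_2$, with nodes $\beta,\tau$. Slide the mark to $\tau$ and cut at the node it has left. The component of $\alpha$ contains $\sigma$, so it is $A_2$, or $C_n$ with $\alpha$ long. Hence $\sigma$ is not a branch node, for that component would then be simply laced of rank at least three. So the diagram is the chain $\alpha,\sigma,\beta,\tau$. With the original marks, it is the diagram $A_4$ of Table \ref{list} or one of
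$$\mk\er\nd\ed\mk\ed\nd,\qquad\mk\ed\nd\el\mk\ed\nd,\qquad\mk\ed\nd\er\mk\ed\nd.$$
The first two contain (d). So does the third, after the right mark and then the left mark slide one step to the right.
\end{proof}

\section{The Cases III and II}

We return to $G/H$. In both cases there are linearly independent roots $\alpha,\beta$ such that $\lambda=\bar\alpha=\bar\beta$ is a root of $\fh$, and we may take $z=\alpha-\beta$. By (\ref{effective}), $\fg$ is simple in Case III and is a sum of two simple ideals in Case II.

\subsection{The general reduction}

\begin{lemma}\label{base}
The roots $\alpha,\beta$ belong to a common base of $\Delta$, and they are not joined by a simple edge.
\end{lemma}

\begin{proof}
Put $P=\R\alpha+\R\beta=\R\lambda+\R z$ and $\Phi=\Delta\cap P$. Let $\fg_\Phi$ be the subalgebra generated by the root planes of $\Phi$. It contains all weight spaces of nonzero multiples of $\lambda$, and it contains $\fs=\R\lambda+\fh_{\pm\lambda}\cong\mathfrak{su}(2)$. By (R2), it suffices to show that $\Phi\neq A_2$ and that $\alpha,\beta$ form a base of $\Phi$. Assume this fails. Then $\Phi$ is $A_2$, $B_2$ or $G_2$.

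We first find a root $\eta\in\Phi$ orthogonal to $z$. In $B_2$ and $G_2$, the difference of two independent roots which do not form a base is a multiple of a root, and every root is orthogonal to another. In $A_2$ with angle $\frac{2\pi}3$ between $\alpha$ and $\beta$, take $\eta=\alpha+\beta$. In $A_2$ the angle $\frac\pi3$ cannot occur. Indeed, $\lambda$ would then be a multiple of $\sqrt{-1}\,\mathrm{diag}(2,-1,-1)\in\mathfrak{su}(3)$, whereas an element of $\fs$ has spectrum symmetric about $0$ in every representation.

Now $\eta\in\R\lambda$. If $\eta$ were single, it would be a root of $\fh$ by Lemma \ref{single}, so $\eta=\pm\lambda$; but two roots project to $\lambda$. So there is a root $\eta+tz$ with $t\neq0$. Its Cartan number with respect to $\eta$ is $2$. Hence $\Phi=B_2$ and $\eta$ is short. The projection of $\Phi$ is then $\{0,\pm\eta\}$, so $\lambda=\pm\eta$.

Thus $\lambda$ is a matrix of rank two in $\fg_\Phi=\mathfrak{so}(5)$. In the irreducible real representations of $\mathfrak{su}(2)$ of dimensions $4$ and $5$, nonzero elements have rank four. So $\fs$ is a standard block $\mathfrak{so}(3)$. The complementary block $\mathfrak{so}(2)$ commutes with $\ft_\fh=\R\lambda+(\ft\cap P^\perp)$ and is orthogonal to it, so it lies in $\fm_0$. Use $\ft_\fh+\mathfrak{so}(2)$ as the fundamental Cartan subalgebra. Then $\fh_{\pm\lambda}$ is a short root plane of $\mathfrak{so}(5)$, and $\fm(\lambda;\lambda)=\fm_{\pm\lambda}$ is the sum of the two long root planes. These commute, contradicting Lemma \ref{key} with $\mu=\lambda$.
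\end{proof}

By Corollary \ref{nopair} and Proposition \ref{diagrams}, $G/H$ therefore has a marked diagram from Table \ref{list}.

\subsection{Uniqueness of the isotropy algebra}

\begin{lemma}\label{unique}
The marked diagram determines $(\fg,\fh)$ up to isomorphism.
\end{lemma}

\begin{proof}
The diagram determines $\fg$, $\ft$, the linear forms $\alpha,\beta$, and $\ft_\fh=\ker(\alpha-\beta)$. These data do not involve the inner product, so we may fix one. As $\alpha,\beta$ are simple, no multiple of $z$ is a root. By (R1), every root $\varepsilon\perp z$ is therefore single, and $\fg_{\pm\varepsilon}\subset\fh$. We claim that these planes, together with $\ft_\fh$ and $\fh_{\pm\lambda}$, generate $\fh$.

Let $\mu\neq\pm\lambda$ be a root of $\fh$. If only one root projects to $\mu$, then $\fh_{\pm\mu}$ is one of the planes $\fg_{\pm\varepsilon}$. Otherwise $\mu=\bar\gamma=\bar\delta$ with $\gamma\neq\delta$, and Lemma \ref{base} and Proposition \ref{diagrams} apply to $\gamma,\delta$ as well. The vectors $\gamma-\delta$ and $z$ are parallel and primitive in the root lattice, so we may assume $\gamma-\delta=z$. Then $\fg$ is simple, since otherwise $\gamma\in\{\alpha,-\beta\}$ and $\mu=\pm\lambda$. Also $\fg\ne B_2$, since $\mathrm{rk}\,\fh\geq2$.

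In the remaining rows of Table \ref{list}, the marks are orthogonal and at least one is long. Replacing $(\alpha,\beta)$ by $(-\beta,-\alpha)$ preserves $z$ and $\fh_{\pm\lambda}$, and likewise for $(\gamma,\delta)$. So we may assume that $\alpha$ and $\gamma$ are long. Since $\gamma\neq-\beta$,
$$\langle\gamma,\alpha\rangle=\langle\gamma,z+\beta\rangle=|\gamma|^2+\langle\gamma,\beta\rangle>0.$$
As $\gamma\ne\alpha$, the vector $\varepsilon=\gamma-\alpha$ is a root, and $\langle\varepsilon,z\rangle=|\gamma|^2-|\alpha|^2=0$. Then $\mu=\lambda+\varepsilon$, so $\fh_{\pm\mu}$ lies in the span of $[\fh_{\pm\lambda},\fg_{\pm\varepsilon}]$. This proves the claim.

It remains to normalize $\fh_{\pm\lambda}$. The only roots on the line $\alpha+\R z$ are $\alpha$ and $\beta$. So a complex root vector of $\fh$ for $\lambda$ has the form $E=aE_\alpha+bE_\beta$, where $E_\alpha,E_\beta$ are fixed unit root vectors. Since $\alpha-\beta$ is not a root,
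$$[E,\overline E]=\sqrt{-1}\,(|a|^2\alpha+|b|^2\beta).$$
This vector is orthogonal to $z$, and $\langle\alpha,z\rangle>0>\langle\beta,z\rangle$. Hence $ab\neq0$ and $|a/b|$ is determined. Finally, $\Ad(\exp tz)$ changes the argument of $a/b$ by $t|z|^2$ and preserves $\ft_\fh$ and all $\fg_{\pm\varepsilon}$. So $\fh$ is unique up to conjugation.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{part23}
In Case II, $G/H$ is equivalent to a model space in the first three rows of Table \ref{list}. In Case III, it is equivalent to one in the last five rows.
\end{theorem}

\begin{proof}
Each model space has an invariant Riemannian metric of positive curvature: a round metric, or a normal homogeneous metric from \cite{Be} or \cite{Wi}. Its isotropy representation has no trivial summand. So it is not in Case I, where all roots of $\fh$ are roots of $\fg$ orthogonal to $z$, and $[\fh,z]=0$. By (\ref{split}) it is in Case II or III, and hence has a marked diagram from the table. No Lie algebra $\fg$ occurs twice in the table, so this is the diagram in its own row. Lemma \ref{unique} completes the proof.
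\end{proof}

\section{The Case I}

Assume that $G/H$ is in Case I and that $\fg$ is not simple. Since $\dim G/H>1$, (\ref{effective}) shows that $r\geq1$ and $z\neq z_1$. So Proposition \ref{reducible} applies.

Suppose $r=2$. Then $z=a\alpha+b\beta$, where $ab\neq0$ and $\alpha,\beta$ are roots of different ideals. Neither root is orthogonal to $z$. As $\fh$ is a sum of $\ft_\fh$ and root planes of $\fg$, both $\fg_{\pm\alpha}$ and $\fg_{\pm\beta}$ lie in $\fm$. The projections $\bar\alpha,\bar\beta$ are nonzero and proportional, and we may assume $|\bar\beta|\leq|\bar\alpha|$. Then $\bar\beta\notin2\Z\bar\alpha$, and only the roots $\pm\alpha,\pm\beta$ project into $\R\bar\alpha$. Therefore
$$\fm(\bar\alpha;\bar\alpha)+\fm(\bar\beta;\bar\alpha)=\fg_{\pm\alpha}+\fg_{\pm\beta}.$$
The two planes commute, which contradicts Lemma \ref{key}.

So $\fg=\R z_0\oplus\fg_1$ with $z_0\neq0$, and every root is single. By Lemma \ref{single},
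$$\fh=\fh_1\oplus\R(z_1-cz_0),\qquad c=|z_1|^2/|z_0|^2,$$
where $\fh_1$ is the orthogonal complement of $z_1$ in its centralizer in $\fg_1$. An automorphism rescaling the center changes $c$ to any nonzero number. Hence $(\fg,\fh)$ depends only on $(\fg_1,\R z_1)$, and Proposition \ref{reducible}(2) leaves three possibilities.
\begin{description}
\item{\rm (1)} $\fg_1=\mathfrak{su}(n)$, $n>1$, and $z_1$ is a multiple of $(n-1,-1,\ldots,-1)$. This includes all singular vectors for $n=3$. Then $\fh_1=\mathfrak{su}(n-1)$, and we obtain $\UU(n)/\UU(n-1)$.
\item{\rm (2)} $\fg_1=\mathfrak{sp}(n)$, $n>1$, and $z_1$ is a multiple of a long root. Then $\fh_1=\mathfrak{sp}(n-1)$, and we obtain $\Symp(n)\UU(1)/\Symp(n-1)\UU(1)$.
\item{\rm (3)} $\fg_1=\mathfrak{su}(3)$ and $z_1$ is regular. Then $\fh_1$ is spanned by $\sqrt{-1}\,\mathrm{diag}(k,l,-k-l)$, and $k,l$ can be taken to be integers because $H$ is closed. Regularity means that $\fh_1$ contains no root, that is, $kl(k+l)\neq0$. For a suitable $c$, $\fh$ is the Lie algebra of a closed torus $T^2\subset\UU(3)$ not containing the center. We obtain a $\UU(3)$-homogeneous Aloff--Wallach space.
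\end{description}

We have proved the following.

\begin{theorem}\label{part1}
In Case I, if $\fg$ is not simple, then $G/H$ is equivalent to $\UU(n)/\UU(n-1)$ or $\Symp(n)\UU(1)/\Symp(n-1)\UU(1)$ with $n>1$, or to an Aloff--Wallach space $\UU(3)/T^2$.
\end{theorem}

Theorems \ref{part23} and \ref{part1} together prove Theorem \ref{main}.

\end{document}
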